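\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\x}{\mathbf x}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{AssG}{Assumption G$(W)$}
\newtheorem*{AssL}{Assumption Lyap}
\newtheorem*{AssB}{Assumption Bd}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Concentration bounds for Fleming--Viot particle systems\\ beyond the uniform case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
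We consider Fleming--Viot and mean-field Feynman--Kac systems with $N$ particles. We prove that a spectral gap in the supremum norm is enough for the Gaussian deviation bound $Ce^{-cNu^2}$, for all bounded measurable test functions and up to times $e^{cN}$. Hard killing, unbounded killing rates and vanishing ground states are allowed. The bound holds for all times under a recurrence condition, for instance for diffusions killed at the boundary of any bounded Lipschitz domain. For Fleming--Viot systems with a bounded rescaled semi-group, the gap is also necessary, up to null sets. If such a semi-group only has a gap in a weighted norm, and a Lyapunov condition holds, the exponent $Nu^2$ is replaced by $\min(Nu^2,\sqrt{Nu})$, and this is optimal. The proofs rest on an explicit supermartingale and use no gradient estimate.
\end{abstract}

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Markov process on a space $E$, killed at a random time $\tau$. The killing may be soft, at a rate $V(X_t)$, or hard, at the exit from a domain. The associated semi-group and its normalized flow are
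\[
Q_tf(x)=\E_x\big(f(X_t)\one_{t<\tau}\big),\qquad
\Phi_t(\eta)(f)=\frac{\eta Q_tf}{\eta Q_t\one}.
\]
We are given a quasi-stationary distribution, that is, a probability $\eta_\infty$ with $\eta_\infty Q_t=e^{-\lambda t}\eta_\infty$, and we write $R_t=e^{\lambda t}Q_t$.

In the Fleming--Viot system \cite{BHM}, $N$ particles move as independent copies of $X$, and a killed particle restarts from the position of another one, chosen uniformly. Its empirical measure $\eta^N_t$ approximates the normalized flow, with error
\[
\Delta_t(f)=\eta^N_t(f)-\Phi_t(\eta^N_0)(f).
\]
Journel and Rousset \cite{JR} proved, for a class of such systems and for regular $f$, that
\[
\sup_{t\ge0}\PP\big(|\Delta_t(f)|\ge u\big)\le 2e^{1/2}\exp\Big(-cN\frac{u^2}{1+u}\Big).
\]
They work in what they call the uniform case: $V$ is bounded, $R_t\one$ is bounded above and away from zero, $R_t(f-\eta_\infty(f))$ tends to zero uniformly at an integrable rate, and the carr\'e du champ of these two functions satisfies similar bounds. They leave open the question of sharp concentration outside this case.

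Our aim is to answer this question. The relevant condition is the spectral gap
\begin{equation}\label{eq:gap}
\|R_t(f-\eta_\infty(f))\|_\infty\le Ce^{-\kappa t}\|f\|_\infty .
\end{equation}
It allows the ground state $h=\lim_tR_t\one$ to vanish at the boundary or at infinity. Assuming only \eqref{eq:gap} and $\eta_0^N(h)\ge\delta$, we prove (Theorem~\ref{thm:gap}) that for every measurable $f$ with $\|f\|_\infty\le1$,
\[
\PP\big(|\Delta_t(f)|\ge u\big)\le Ce^{-cNu^2}+Cte^{-cN}.
\]
The last term cannot be removed in this generality. It can be removed under a Lyapunov condition, and for diffusions killed at the boundary of a bounded Lipschitz domain (Theorem~\ref{thm:all}).

One might expect the same bound when \eqref{eq:gap} only holds in a weighted norm, as in the general theory of \cite{CV23}. This is false. When $R_t\one$ is bounded, Gaussian concentration for the Fleming--Viot system implies \eqref{eq:gap}, up to $\eta_\infty$-null sets (Theorem~\ref{thm:conv}). It therefore fails for an Ornstein--Uhlenbeck process killed at a constant rate. Theorem~\ref{thm:weight} gives a substitute under a weighted gap and a Lyapunov condition. When $R_t\one$ is bounded it reads
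\[
\sup_{t\ge0}\PP\big(|\Delta_t(f)|\ge u\big)\le C\exp\big(-c\min(Nu^2,\sqrt{Nu})\big),
\]
and the exponent $\sqrt{Nu}$ is attained on an example.

Under uniform assumptions, time-uniform estimates go back to \cite{DM,DGu,Ro}, and to \cite{DR} for concentration in discrete time. Outside the uniform case, the closest results that we know are the following. For hard killing in a smooth domain, Cox, Horton and Villemonais \cite{CHV} obtained a time-uniform $L^2$ bound of order $N^{-1/2}$ (see the account in \cite{CCJS}). Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} obtained a time-uniform weak error of order $1/N$ for Brownian motion in a smooth domain. They treat smooth non-linear functionals of the empirical measure, which we do not consider. In discrete time and on non-compact spaces, Del Moral and Gerber \cite{DG} proved deviation bounds with a logarithmic loss, for models that may be time-inhomogeneous. Del Moral, Gerber and Jasra \cite{DGJ}, improving on \cite{CDM}, proved time-uniform $L^p$ bounds of order $N^{-1/2}$ under Lyapunov conditions and a lower bound on $h$ by a negative power of the Lyapunov function. These results do not give the Gaussian tail. Our upper bounds need no such quantitative lower bound on $h$ in the Lyapunov case, and they also hold for time-homogeneous models in discrete time (Remark~\ref{rem:discrete}).

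We work with the classical unbiased estimator of $\eta Q_t$, whose martingale structure and $L^2$ bounds are studied in \cite{DM,Vi,CDGR}. Combining estimates on a finite time window with the stability of the flow is also classical \cite{DM,DGu,Ro}. The main new tool is a Laplace transform inequality that holds whatever the killing mechanism (Lemma~\ref{lem:FV}). It leads to a Bernstein inequality on a window of length $T$ in which, under \eqref{eq:gap}, the length only affects the linear regime $Nu/T$. A window of length of order $\log(1/u)$ then causes no loss.

Section~\ref{sec:results} contains the assumptions, the results and the examples. Section~\ref{sec:proofs} deduces the theorems from two exponential estimates, Propositions~\ref{prop:step} and~\ref{prop:window}, which are proved in Section~\ref{sec:props}.

\section{Precise results and examples}\label{sec:results}

\subsection{Notations}

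The space $E$ is Polish, and $X$ is a Borel right process, sent to a cemetery point $\partial$ at time $\tau$. All functions are measurable, and are extended by $0$ at $\partial$. The empirical measure of $\x\in E^N$ is $\eta_\x$. Initial configurations are deterministic unless otherwise stated. The positive constants $c,C$ may change from line to line. They depend on the model and on the parameters $\delta$ and $p$ of the statements, but not on $N$, $t$, $u$, $f$, the level $L$ introduced below, or the initial configuration.

\subsection{Mathematical setting}

We treat two families of systems with $N\ge2$ particles. Each comes with a normalizing factor $\rho_t$.

\begin{itemize}
\item[(FV)] Assume that $\PP_x(\tau=t)=0$ for all $x\in E$ and $t\ge0$, so that particles are never killed simultaneously. A killed particle jumps onto one of the $N-1$ others, chosen uniformly. We denote by $k(t)$ the number of killings in $[0,t]$, by $\zeta\le\infty$ the limit of the killing times, and we set $\rho_t=(1-1/N)^{k(t)}$.

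\item[(MF)] This is the mean-field setting of \cite{JR}. The killing occurs at a bounded rate $V\ge0$. The particles move as independent copies of the unkilled process, and particle $i$ jumps with intensity kernel $K_{\eta^N_t}(X^i_t,\dd y)$. We assume that $K_\eta(x,E)\le K_*$, and that $S_\eta f(x)=\int(f(y)-f(x))K_\eta(x,\dd y)$ satisfies
\begin{equation}\label{eq:consistent}
\eta(S_\eta f)=\eta(V)\eta(f)-\eta(Vf).
\end{equation}
Here $\zeta=\infty$ and $\rho_t=\exp(-\int_0^t\eta^N_s(V)\dd s)$.
\end{itemize}

The results apply to both families unless one is specified. We do not exclude explosion: for $t\ge\zeta$ we set $\eta^N_t=0$ and $\rho_t=0$. Taking $f=\one$ in the bounds below thus controls $\PP(\zeta\le t)$.

\subsection{Main assumptions and results}

\begin{AssG}
The function $W:E\to[1,\infty)$ satisfies $\eta_\infty(W^2)<\infty$, and there is $\kappa>0$ such that $|R_t(f-\eta_\infty(f))|\le Ce^{-\kappa t}W$ for all $t\ge0$ and $|f|\le W$.
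\end{AssG}

Thus G$(1)$ is \eqref{eq:gap}. Applying G$(W)$ to $R_s\one$ for $s\le1$ gives $|R_{t+s}\one-R_t\one|\le Ce^{-\kappa t}W$. Hence $h=\lim_tR_t\one$ exists, and $0\le h\le CW$, $R_th=h$, $\eta_\infty(h)=1$. Moreover
\begin{equation}\label{eq:h}
|R_tf-\eta_\infty(f)h|\le Ce^{-\kappa t}W\qquad(|f|\le W).
\end{equation}
Since $t\mapsto\eta Q_t\one$ is non-increasing, it follows that if $\eta(h)\ge\delta$ and $\eta(W)\le1/\delta$, then
\begin{equation}\label{eq:flow}
c\le\eta R_t\one\le C,\qquad |\Phi_t(\eta)(f)-\eta_\infty(f)|\le Ce^{-\kappa t}\qquad(t\ge0,\ |f|\le W).
\end{equation}

\begin{thm}\label{thm:gap}
Assume \emph{G$(1)$} and $\eta_0^N(h)\ge\delta>0$. For all $t,u\ge0$ and $\|f\|_\infty\le1$,
\begin{equation}\label{eq:main}
\PP\big(|\Delta_t(f)|\ge u\big)\le Ce^{-cNu^2}+Cte^{-cN}.
\end{equation}
Moreover, for $t\le e^{cN/2}$ and all bounded $f$,
\begin{equation}\label{eq:laplace}
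|\E\Delta_t(f)|\le\frac{C\|f\|_\infty}{N},\qquad
\E e^{N\Delta_t(f)}\le\exp\big(C\|f\|_\infty+CN\|f\|_\infty^2\big).
\end{equation}
\end{thm}

On longer time scales, all the particles may move to a region where $h$ is small (Example~\ref{ex:two}). Each of the next two conditions brings them back. The first is of the type used in \cite{CV21,CDM,DGJ}. The second is meant for hard killing.

\begin{AssL}
The system does not explode. There are $a>0$ and a finite function $U\ge W^2$ such that $h$ is bounded away from zero on each set $\{U\le r\}$, and
\[
\E_\x\eta^N_t(U)\le Ce^{-at}\eta_\x(U)+C\qquad\text{for all }N,\ \x,\ t.
\]
\end{AssL}

\begin{AssB}
The system is \emph{(FV)}. There are $\alpha,\beta>0$ and $\vartheta:E\to(0,1]$ such that $t\mapsto\vartheta(X_t)$ is almost surely continuous on $[0,\infty)$, $h\ge c\vartheta^\beta$, and
\[
c\,\big(1\wedge(\vartheta/t)\big)^\beta\le Q_t\one\le C(\vartheta/t)^\alpha\qquad(0<t\le1).
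\]
\end{AssB}

\begin{thm}\label{thm:all}
Assume \emph{G$(1)$}, and either \emph{Lyap} or \emph{Bd}. If $\eta_0^N(h)\ge\delta>0$, then \eqref{eq:laplace} holds for all $t\ge0$, and for $\|f\|_\infty\le1$,
\[
\sup_{t\ge0}\PP\big(|\Delta_t(f)|\ge u\big)\le Ce^{-cNu^2}.
\]
From any initial configuration, $\limsup_{t\to\infty}\PP(|\eta^N_t(f)-\eta_\infty(f)|\ge u)\le Ce^{-cNu^2}$. Under \emph{Bd}, the system does not explode when $N$ is large enough.
\end{thm}

In \cite{JR} the convergence is only required for some test functions, and at a non-increasing integrable rate. Such a rate is $O(1/t)$. The next statement thus recovers the concentration inequality of \cite{JR}, up to the constants, without the assumptions on domains and on the carr\'e du champ.

\begin{prop}\label{prop:uniform}
Consider \emph{(MF)} and assume $0<c_-\le R_t\one\le C_+$ for all $t$. If $\|R_t(f-\eta_\infty(f))\|_\infty\le1/(1+t)$ for all $t$, then $\sup_t\PP(|\Delta_t(f)|\ge u)\le Ce^{-cNu^2}$ from any initial configuration.
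\end{prop}

We turn to the necessity of the gap. From now on $C_+=\sup_t\|R_t\one\|_\infty\in[1,\infty]$.

\begin{thm}\label{thm:conv}
Consider \emph{(FV)} started from $\eta_\infty^{\otimes N}$, with $\lambda>0$ and $C_+<\infty$. Suppose that \eqref{eq:gap} fails for the norm of $L^\infty(\eta_\infty)$, for all $C$ and $\kappa>0$. Then for every large integer $T$ there is $f$ with $\|f\|_\infty\le1$ and $\eta_\infty(f)=0$ such that
\[
\liminf_{N\to\infty}\frac1N\log\PP\Big(\eta^N_T(f)\ge\frac1{3C_+}\Big)\ge-\frac CT,
\]
where $C$ depends only on $\lambda$ and $C_+$.
\end{thm}

\begin{cor}\label{cor:iff}
Consider \emph{(FV)} started from $\eta_\infty^{\otimes N}$, with $\lambda>0$ and $C_+<\infty$. Assume that $Q_t$ is strong Feller for $t>0$ and that $\eta_\infty$ has full support. Then \emph{G$(1)$} holds if and only if there are $c,C$ such that
\[
\PP\big(|\eta^N_t(f)-\eta_\infty(f)|\ge u\big)\le Ce^{-cNu^2}\qquad\text{for all }N,\ u\ge0,\ \|f\|_\infty\le1,\ t\le e^{cN}.
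\]
\end{cor}

\begin{proof}
Assume G$(1)$. Hoeffding's inequality applies to $\eta^N_0(h)$ and to $\eta^N_0R_t(f-\eta_\infty(f))$, and the bound follows from \eqref{eq:flow} and \eqref{eq:main}. Conversely, the bound contradicts the conclusion of Theorem~\ref{thm:conv} for large $T$. So \eqref{eq:gap} holds almost everywhere, and by continuity everywhere.
\end{proof}

The first part of this proof also extends the tail bounds of Theorems~\ref{thm:gap} and~\ref{thm:all} to any i.i.d.\ initial condition with law $\mu$ such that $\mu(h)>0$, with centering $\Phi_t(\mu)$. Our last theorem concerns a weighted gap. Both $h$ and $f$ may be unbounded.

\begin{thm}\label{thm:weight}
Assume \emph{G$(W)$}, \emph{Lyap} and $\eta_0^N(U)\le1/\delta$. For $|f|\le W$ and $L\ge N^2$ set, with $\sup\emptyset=1$,
\begin{equation}\label{eq:M}
A=\{U\le L^4\},\qquad \Lambda=\sup_AW,\qquad M=\sup_{t\ge0}\sup_AR_t(\one+|f|)\le C\Lambda .
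\end{equation}
Then for $0<u\le1$,
\[
\sup_{t\ge0}\PP\big(|\Delta_t(f)|\ge u\big)\le Ce^{-cNu^2}+CN^3\Big[\exp\Big(-\frac{cNu}{M\log(2\Lambda/u)}\Big)+\frac1L\Big].
\]
\end{thm}

\begin{cor}\label{cor:weight}
Make the assumptions of Theorem~\ref{thm:weight}.
\begin{enumerate}
\item[(i)] If $C_+<\infty$ and $\|f\|_\infty\le1$, then $\sup_t\PP(|\Delta_t(f)|\ge u)\le C\exp(-c\min(Nu^2,\sqrt{Nu}))$.
\item[(ii)] If $p\ge1$, $U\ge W^{16(p+3)}$ and $|f|\le W$, then $\sup_t\E|\Delta_t(f)|^p\le CN^{-p/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may take $N$ large. For (i) we may also assume $N^{-1/2}\le u\le1$. Choose $\log L=\sqrt{Nu}\ge N^{1/4}$. Then $M\le2C_+$ and $\Lambda\le L^2$, and the factor $N^3$ is absorbed. For (ii) choose $L=N^{p+3}$, so that $\Lambda\le N^{1/4}$. This gives $\PP(|\Delta_t(f)|\ge u)\le Ce^{-cNu^2}+CN^{-p}$ for $u\le1$. On $\{|\Delta_t(f)|\ge1\}$, use the Cauchy--Schwarz inequality and $\E|\Delta_t(f)|^{2p}\le C\E\eta^N_t(U)\le C$.
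\end{proof}

Example~\ref{ex:sharp} shows that (i) is optimal. When $C_+=\infty$ we prove no lower bound, and we do not claim that Theorem~\ref{thm:weight} is sharp.

\subsection{Examples}

In the first three examples, $E\subset\R^d$ is open and connected, and $\dd X_t=b(X_t)\dd t+\dd B_t$ with $b$ globally Lipschitz. We denote its generator by $\mathcal A$. The process is killed on leaving $E$ and at a continuous rate $V\ge0$, and the system is (FV).

We use the following fact of Perron--Frobenius theory \cite[Chapters B-III and B-IV]{Na}. An irreducible, positive, strongly continuous semi-group on $C_0(E)$, compact for $t>0$, converges after exponential rescaling to a rank one projection, exponentially fast in operator norm, and the eigenfunction is strictly positive. We apply this to $f\mapsto Q_t(Wf)/W$, for a continuous weight $W\ge1$ with $Q_tW\le CW$ for $t\le1$. Irreducibility follows from ellipticity. If $Q_tW/W\in C_0(E)$ for $t>0$, interior parabolic regularity shows that these operators map bounded functions compactly into $C_0(E)$. We then obtain \eqref{eq:h}, with $h$ continuous and positive and $\eta_\infty(W)<\infty$.

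\begin{exa}[Hard killing]
Let $E$ be a bounded Lipschitz domain and $V=0$. We check G$(1)$ and Bd with $\vartheta=1\wedge\mathsf d^2$, where $\mathsf d$ is the distance to the boundary. The cone conditions, scaling and Girsanov's theorem give $r_0,q>0$ with two properties for $r\le r_0$. First, starting within distance $r$ of a boundary point $z$, the process dies before leaving $B(z,2r)$ with probability at least $q$. Second, starting from $\mathsf d=r$, it reaches $\mathsf d=2r$ alive with probability at least $q$.

Iterate the first property, and use that the mean exit time from a ball of radius $r\le1$ is at most $Cr^2$. This gives $Q_t\one\le C(\mathsf d/r)^c+Cr^2/t$, and $r^2=\mathsf d\sqrt t$ yields the upper bound in Bd. In particular $Q_t\one\in C_0(E)$, so G$(1)$ holds. By the second property, $\{\mathsf d\ge r\}$ is reached with probability at least $c(1\wedge(\mathsf d/r))^{2\beta}$, for some $\beta>0$. Taking $r=r_0\wedge\sqrt t$ gives the lower bound on $Q_t\one$. Taking $r=r_0$ gives the lower bound on $h$, because $h(X_t)$ is a supermartingale.

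Theorem~\ref{thm:all} thus applies. It includes non-explosion for large $N$ with no restriction on the Lipschitz constant; the non-explosion theorem of \cite{BBF} needs such a restriction.

For $b=0$, Theorem~\ref{thm:gap} applies to \emph{every} bounded connected open set. Indeed $Q_t$ has a spectral gap in $L^2(E)$, and $Q_1$ maps $L^2(E)$ to bounded functions. For each $N\ge3$ there are such sets in which the system can explode \cite{LL}.
\end{exa}

\begin{exa}[Unbounded potentials]
Let $E=\R^d$ and $V\to\infty$ at infinity. Then $Q_t\one\in C_0(E)$, so Theorem~\ref{thm:gap} applies, even if the drift is zero or repulsive. Suppose moreover that
\begin{equation}\label{eq:drift}
x\cdot b(x)\le-a|x|^2+C\qquad\text{for some }a>0,
\end{equation}
and that $V$ is a non-decreasing function of $|x|$. For $U=1+|x|^2$, the generator of the particle system maps $\eta(U)$ to
\[
\eta(\mathcal AU)-\tfrac N{N-1}\mathrm{Cov}_\eta(V,U)\le-2a\,\eta(U)+C .
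\]
Here the covariance is non-negative by monotonicity, as in \cite{CDM}. So Lyap holds, and Theorem~\ref{thm:all} applies.
\end{exa}

\begin{exa}[Linear confinement]
Let $E=\R^d$, assume \eqref{eq:drift}, and let $V$ be bounded. The function $U=e^{a|x|^2/2}$ satisfies $\mathcal AU\le(C-a\log U)U$, whence $Q_tU\le CU^{e^{-at}}$. The criterion above applies to $U$ and to $W=\sqrt U$, and gives G$(W)$. Selection adds at most $2\|V\|_\infty\eta(U)$ to the drift of $\eta(U)$, so Lyap holds.

For large $m$ we have $\mathcal A|x|^m\le-\lambda|x|^m$ outside a ball. Stopping at this ball gives $R_t\one\le C(1+|x|^m)$. For $\|f\|_\infty\le1$, Theorem~\ref{thm:weight} with $\log L=(Nu)^\epsilon$ and $\epsilon=2/(m+4)$ then gives the time-uniform bound $C\exp(-c\min(Nu^2,(Nu)^\epsilon))$.

For $b(x)=-x$ and $V=1$, $R_t$ is the Ornstein--Uhlenbeck semi-group. We may take $W=1+|x|$, a multiple of $U$, and $L=e^N$. The bound becomes $C\exp(-cN\min(u^2,u/\log N))$. Since $R_t$ is not uniformly ergodic, Corollary~\ref{cor:iff} shows that $\log N$ cannot be replaced by a constant.
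\end{exa}

\begin{exa}[The horizon $e^{cN}$ is optimal]\label{ex:two}
On $E=\{0,1\}$, let $X$ jump from $0$ to $1$ at rate $1$, and be killed at rate $2$ in state $1$. Then G$(1)$ holds, with $\lambda=1$ and $\eta_\infty$ uniform. The configuration $(1,\dots,1)$ is absorbing. From any configuration it is reached in unit time with probability at least $e^{-CN}$. Hence $\eta^N_t=\delta_1$ with high probability for $t\ge e^{2CN}$.
\end{exa}

\begin{exa}[The exponent $\sqrt{Nu}$ is optimal]\label{ex:sharp}
A state consists of a clock $r>0$ and a sign. The clock decreases at unit speed. When it reaches $0$, the state is redrawn from $\eta_\infty=\mathrm{Exp}(3)\otimes\mathrm{Unif}\{\pm1\}$. The killing rate is $1$. Then $R_t$ is the unkilled semi-group, $C_+=1$, and $R_t(x,\cdot)=\eta_\infty$ for $t\ge r$. So G$(W)$ and Lyap hold for (FV), with $W=e^r$ and $U=e^{2r}$.

Start all clocks at $1$, so that the particles are i.i.d.\ with law $\eta_\infty$ at time $1$. Let $f$ be the sign, $N$ large, $N^{-1/2}\le u\le1/20$ and $J=\lceil\sqrt{2Nu}\rceil$. The number $n$ of descendants of the first particle, counted from time $1$, is independent of the motions. It moves up and down by one, each at rate $n(N-n)/(N-1)$. For $j<J$, starting from $j^2$, it hits $(j+1)^2$ before $(j-1)^2$ with probability at least $1/4$, and the mean exit time is at most $(4j^2-1)/((j-1)^2+1)\le8$. So $n$ reaches $J^2$ within time $64J$ with probability at least $8^{-J}$. By Doob's inequality it then stays above $Nu$ for one unit of time with probability at least $1/2$.

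There is thus an integer $s\le64J+1$ such that $n\ge Nu$ at time $1+s$ with probability at least $e^{-CJ}$. Independently, with probability $e^{-3s}/2$, the ancestor has a positive sign and a clock larger than $s$. The signs outside its family have a conditionally symmetric sum. Therefore $\PP(\Delta_{1+s}(f)\ge u)\ge e^{-C\sqrt{Nu}}$.
\end{exa}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Two exponential estimates}

Define the unnormalized estimator $\gamma_t=e^{\lambda t}\rho_t\eta^N_t$. The next two propositions need none of the assumptions G$(W)$, Lyap and Bd. In both, $\eta=\eta^N_0$.

\begin{prop}\label{prop:step}
For each $T>0$ there is $C_0$, independent of $N$ and $\eta$, such that for $t\le T$ and $\|\phi\|_\infty\le1/C_0$,
\[
\E\exp\big(N\gamma_t(\phi)\big)\le\exp\big(N\eta R_t(\phi+C_0\phi^2)\big).
\]
\end{prop}

Apply this to small multiples of $\pm\phi$, and recall that $\gamma_t(\one)\le e^{\lambda t}$. For bounded $\phi$ and $t\le T$ we get
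\begin{equation}\label{eq:unbiased}
\E\gamma_t(\phi)=\eta R_t\phi,\qquad
\PP\big(|\gamma_t(\phi)-\eta R_t\phi|>u\|\phi\|_\infty\big)\le2e^{-c_TNu^2}.
\end{equation}

\begin{prop}\label{prop:window}
Let $T>0$, $n=\lceil T\rceil$ and $t_k=kT/n$. Let $A\subset E$, $M,H\ge1$, and let $g$ be a function. Suppose that for $s\le T$, the function $R_s(\one+|g|)$ is finite on $E$ and at most $M$ on $A$, and that $\eta R_s\one\le H$. Set $g_k=R_{T-t_k}g$ and
\[
v=\sum_{k=1}^n\eta R_{t_k}(\one_Ag_k^2),\qquad
\varepsilon=\sum_{k=1}^n\eta R_{t_k}(\one_{A^c}|g_k|).
\]
Let $\Omega$ be the event that $\gamma_{t_k}(A^c)=0$ for $0\le k\le n$. Then for $u>2e^4\varepsilon$,
\[
\PP\big(|\gamma_T(g)-\eta R_Tg|\ge u,\ \Omega\big)\le2\exp\Big(-cN\min\Big(\frac{u^2}v,\frac u{nM}\Big)\Big)+n\exp\Big(-\frac{cN}{nM}\Big),
\]
where $c$ depends only on $H$ and on the constant $C_0$ for the horizon $1$.
\end{prop}

If $g\ge0$, we always have $v\le nM\,\eta R_Tg$.

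\begin{rem}\label{rem:discrete}
Consider a discrete-time model $Q_1=GP$, with $P$ a Markov kernel and $0<G\le1$. Suppose that, given the past, the new particles are independent, with average law $\Phi_1(\eta^N_n)$. Set $\rho_n=\prod_{k<n}\eta^N_k(G)$. The inequality $e^z\le1+z+z^2$ gives $\E e^{N\rho_1\eta^N_1(\phi)}\le e^{N\eta Q_1(\phi+\phi^2)}$ for $|\phi|\le1$, and Proposition~\ref{prop:step} follows by iteration. That proposition and the Markov property are all we use about the particles to prove Theorems~\ref{thm:gap} and~\ref{thm:weight}, and Theorem~\ref{thm:all} under Lyap. These results therefore hold in discrete time, with the same proofs and integer windows.
\end{rem}

\subsection{A general bound on a finite horizon}

\begin{lem}\label{lem:finite}
Assume \emph{G$(W)$}. Let $U\ge W^2$ satisfy $\E_\x\eta^N_t(U)\le C\eta_\x(U)$ for all $N,\x,t$. Suppose that $\eta^N_0(h)\ge\delta$ and $\eta^N_0(U)\le1/\delta$. Let $|f|\le W$, $0<u\le1$ and $L\ge N^2$. With the notation \eqref{eq:M} and $p_L=\sup_s\PP(\eta^N_s(\{U>L\})>0)$, we have
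\begin{align*}
\PP\big(|\Delta_t(f)|\ge u\big)\le{}&Ce^{-cNu^2}+CN\exp\Big(-\frac{cNu}{M\log(2\Lambda/u)}\Big)\\
&+C(1+t)\Big[N^2\exp\Big(-\frac{cN}{M\log(2\Lambda)}\Big)+p_L\Big].
\end{align*}
\end{lem}

\begin{proof}
We may take $\delta\le1/2$. We may also assume that $t>0$, $N$ is large, $u\ge N^{-1/2}$ and $\log(2\Lambda/u)\le N$, since the bound is trivial otherwise. Every empirical measure $\eta$ satisfies
\begin{equation}\label{eq:RU}
\eta R_sU\le C\,\eta(U)\,\eta R_s\one .
\end{equation}
To see this, start $jN$ particles with empirical measure $\eta$. By \eqref{eq:unbiased}, $\eta R_s(U\wedge m)=\E[\gamma_s(\one)\eta^{jN}_s(U\wedge m)]$, and $\gamma_s(\one)\to\eta R_s\one$ in $L^1$ as $j\to\infty$. Let $j$, and then $m$, tend to infinity.

\emph{Windows.} For a large constant $C_2$, set
\[
T_0=\lceil C_2\log(2\Lambda)\rceil,\qquad T_1=\lceil C_2\log(2\Lambda/u)\rceil\le CN .
\]
If $t<T_0+T_1$, we use the single window $[0,t]$. Otherwise we cut $[0,t-T_1]$ into windows with lengths in $[T_0,2T_0]$, and add the last window $[t-T_1,t]$. In each window we use the Markov property, restart $\gamma$ with mass one, and take the grid of Proposition~\ref{prop:window}. We discard the event that some particle has $U>L$ at some grid time. Its probability is at most $C(1+t)p_L$.

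Let $H=\max(2e^\lambda,\sup_s\eta^N_0R_s\one)\le C$. Call an empirical probability $\eta$ \emph{good} if it is carried by $\{U\le L\}$, $\eta(h)\ge\delta$ and $\sup_s\eta R_s\one\le H$. The initial measure is good. For good $\eta$ we have $\eta(h)\le H$ and, by \eqref{eq:h},
\begin{equation}\label{eq:good}
|\eta R_s\phi-\eta(h)\eta_\infty(\phi)|\le C\Lambda e^{-\kappa s}\qquad(|\phi|\le W).
\end{equation}
Also $W\le U/L^2$ on $A^c$. So if $\eta$ is good and $|g|\le CW$, then \eqref{eq:RU} gives $\varepsilon\le Cn/L\le C/N$. Proposition~\ref{prop:window} thus applies to all the deviations below, which are at least $cN^{-1/2}$.

\emph{Good measures remain good.} Consider a window of length $T\in[T_0,2T_0]$ that starts from a good $\eta$. Let $g$ be one of the functions $h$ and $R_j\one$, $j=0,\dots,T_0$. Each satisfies $0\le g\le CW$, $\eta_\infty(g)=1$, $R_sg\le M$ on $A$, and $v\le nMH$. For $C_2$ large, \eqref{eq:good} gives $|\eta R_Tg-\eta(h)|\le\delta/10$. By Proposition~\ref{prop:window}, outside a further event of probability $CN^2\exp(-cN/(M\log(2\Lambda)))$, all these functions satisfy $|\gamma_T(g)-\eta(h)|\le\eta(h)/5$. Then the system has not exploded, and
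\[
\tfrac23\le\eta^N_T(g)=\gamma_T(g)/\gamma_T(\one)\le\tfrac32 .
\]
For $s\le T_0$ we have $R_s\one\le e^\lambda R_{\lfloor s\rfloor}\one$. For $s>T_0$ we have $\eta^N_TR_s\one\le\eta^N_T(h)+C\Lambda e^{-\kappa T_0}\le2$. Hence $\eta^N_T$ is good. Summing over the windows gives the last term of the statement.

\emph{The last window.} Let $T$ be its length and $\eta$ its initial measure. Either $T=T_1$ and $\eta$ is good, or $T=t<2T_1$ and $\eta=\eta^N_0$. In both cases $\eta R_T\one\ge c_1$ for a constant $c_1>0$, and $\eta(W)\le Ce^{\kappa T/2}$. Hence
\[
|\Phi_T(\eta)(f)-\eta_\infty(f)|\le C\eta(W)e^{-\kappa T}\le Ce^{-\kappa T/2}.
\]
The function $g=f-\Phi_T(\eta)(f)$ therefore satisfies $\eta R_Tg=0$, $R_s|g|\le CM$ on $A$, and $|R_sg|\le Ce^{-\kappa s/2}W$ for $s\le T$. Thus
\[
v\le C\sum_{k=1}^ne^{-\kappa(T-t_k)}\,\eta R_{t_k}(\one_AW^2).
\]
In the first case, $\one_AW^2\le\Lambda W$, so \eqref{eq:good} gives $\eta R_s(\one_AW^2)\le C+C\Lambda^2e^{-\kappa s}$. Then $v\le C+CT_1\Lambda^2e^{-\kappa T_1}\le C$. In the second case, $v\le C$ by \eqref{eq:RU}.

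Apply Proposition~\ref{prop:window} to $g$ and to $\one$. Outside an event whose probability is bounded by the first two terms of the statement, $|\gamma_T(g)|<c_1u/4$ and $\gamma_T(\one)>c_1/2$. Then
\[
|\eta^N_t(f)-\Phi_T(\eta)(f)|=|\gamma_T(g)|/\gamma_T(\one)<u/2 .
\]
Finally, $|\Phi_T(\eta)(f)-\Phi_t(\eta_0^N)(f)|$ is at most $C\Lambda e^{-\kappa T_1}\le u/2$ in the first case, and zero in the second.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:gap} and Proposition~\ref{prop:uniform}}\label{sec:bias}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For \eqref{eq:main} it is enough to consider $N^{-1/2}\le u\le1$. Apply Lemma~\ref{lem:finite} with $U=W=1$, so that $\Lambda=1$, $M\le C$ and $p_L=0$. The powers of $N$ are absorbed, and \eqref{eq:main} follows, because
\[
\frac{Nu}{\log(2/u)}\ge\max\Big(Nu^2,\frac{\sqrt N}{\log(2\sqrt N)}\Big).
\]

We now prove \eqref{eq:laplace} at any time $t$ such that the bound $Ce^{-cNu^2}$ holds on $[0,t]$. For the bias we use the backward error decomposition, as in \cite{DGu,JR}. Let $\|f\|_\infty\le1$. We have $\Phi_s(\eta^N_0)(h)\ge\delta/C_+=:2\delta'$, so $\PP(\eta^N_s(h)<\delta')\le Ce^{-cN}$ for $s\le t$. Divide $[(t-N)_+,t]$ into $n=\lceil t\wedge N\rceil$ equal steps $s_0<\dots<s_n$, and put $Y_k=\Phi_{t-s_k}(\eta^N_{s_k})(f)$, with $0/0=0$. Then $Y_n=\eta^N_t(f)$, and $|\E Y_0-\Phi_t(\eta^N_0)(f)|\le Ce^{-cN}$ by \eqref{eq:flow}.

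Condition on $\eta^N_{s_k}=\eta$ with $\eta(h)\ge\delta'$. Let $\gamma$ be the estimator restarted at $s_k$ and evaluated at $s_{k+1}$, and set $r=t-s_{k+1}$. Define
\[
\xi=\frac{\gamma(R_r(f-Y_k))}{\eta R_{t-s_k}\one},\qquad
\xi'=\frac{\gamma(R_r\one)}{\eta R_{t-s_k}\one}-1 .
\]
Then $(Y_{k+1}-Y_k)(1+\xi')=\xi$. By \eqref{eq:flow} and \eqref{eq:unbiased}, $\xi$ is centered and $\|\xi\|_{L^2}\le Ce^{-\kappa r}N^{-1/2}$. Likewise $|\xi'|\le C$, $\|\xi'\|_{L^2}\le CN^{-1/2}$ and $\PP(|\xi'|>1/2)\le2e^{-cN}$. Thus, conditionally,
\[
|\E(Y_{k+1}-Y_k)|=\big|\E[(Y_{k+1}-Y_k)\xi']\big|\le2\E|\xi\xi'|+Ce^{-cN}\le\frac{Ce^{-\kappa r}}N+Ce^{-cN}.
\]
Summing over $k$ gives $|\E\Delta_t(f)|\le C/N$. Finally, a centered variable $Z$ with tails $Ce^{-cNu^2}$ satisfies $\E e^{\theta Z}\le e^{C\theta^2/N}$ for all real $\theta$. This gives the second part of \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
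We may assume $\eta_\infty(f)=0$, so that $\|f\|_\infty\le1$, and $N^{-1/2}\le u\le1$. Every probability $\eta$ satisfies $|\Phi_s(\eta)(f)|\le1/(c_-(1+s))$. Let $T=\min(t,4/(c_-u))$ and $\eta=\eta^N_{t-T}$. Then $|\Phi_T(\eta)(f)-\Phi_t(\eta_0^N)(f)|\le u/2$. The function $g=f-\Phi_T(\eta)(f)$ satisfies $\|R_sg\|_\infty\le C/(1+s)$ for $s\le T$, so $v\le C$. Apply Proposition~\ref{prop:window} on $[t-T,t]$ to $g$ and to $\one$, with $A=E$ and $n\le C/u$. We obtain the bound $Ce^{-cNu^2}+Cu^{-1}e^{-cNu}$, and we conclude with $u^{-1}\le Nu$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:weight} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Under Lyap, a bound $\eta(U)\le r$ implies $\eta(h)\ge\frac12\inf_{\{U\le2r\}}h>0$. Starting from such a measure, we also have $p_L\le CN/L$. So Lemma~\ref{lem:finite} proves the claim for $t\le2N$.

Let $t>2N$, with $N$ large and $u\ge N^{-1/2}$. Choose constants $t_*$ and $r$ such that $\E_\x\eta^N_{t_*}(U)\le\eta_\x(U)/2$ whenever $\eta_\x(U)>r$. By iteration, the probability that $\eta^N_{s+it_*}(U)>r$ for all $i=0,\dots,j$ is at most $2^{-j}\E\eta^N_s(U)$. Hence, outside an event of probability $Ce^{-cN}\E\eta^N_{t-2N}(U)\le Ce^{-cN}$, we have $\eta^N_\sigma(U)\le r$ at a stopping time $\sigma\in[t-2N,t-N]$. Apply Lemma~\ref{lem:finite} from time $\sigma$, with $u/2$ in place of $u$. By \eqref{eq:flow}, both $\Phi_{t-\sigma}(\eta^N_\sigma)(f)$ and $\Phi_t(\eta^N_0)(f)$ are within $Ce^{-\kappa N}\le u/4$ of $\eta_\infty(f)$.
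\end{proof}

Under Bd, the next lemma takes the place of the Lyapunov function.

\begin{lem}\label{lem:boundary}
Assume \emph{G$(1)$} and \emph{Bd}. There is an integer $m_0$ such that, for large $N$ and from any configuration, $\zeta=\infty$ almost surely, and some stopping time $\sigma\le N^{m_0}$ satisfies $\PP(\eta^N_\sigma(h)\ge1/2)\ge N^{-m_0}$.
\end{lem}

\begin{proof}
Set $D_t=\max_i\vartheta(X^i_t)$. This process is continuous on $[0,\zeta)$, because a particle dies with $\vartheta=0$ and is reborn at an occupied position. The upper bound in Bd gives
\begin{equation}\label{eq:D}
\eta^N_tQ_s\one\le C(D_t/s)^\alpha\qquad(0<s\le1).
\end{equation}
We first show that $D$ reaches $1/N$, by doubling the typical lifetime of the particles repeatedly.

\emph{A step at scale $s$.} Let $s\le N^{-1/2}$. Suppose that the current empirical measure satisfies $\eta Q_s\one\ge m$, where $m$ is either $c/N$ or $1/2$. With $\epsilon=(m/2C)^{1/\alpha}$, the upper bound in Bd gives $\eta(\vartheta\ge\epsilon s)\ge m/2$. The lower bound then gives $\eta Q_{2Js}\one\ge cm(\epsilon/2J)^\beta$ whenever $J\ge1$ and $2Js\le1$. For $J=\lceil C'\log(1/m)\rceil$ with $C'$ a large constant, this exceeds $(3/4)^J$. So there is a first $j<J$ such that $t=2js$ satisfies $\eta Q_{t+2s}\one\ge\frac34\eta Q_t\one$. With $\phi=Q_{2s}\one-\frac12$ on $E$, we get
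\[
y:=\eta Q_t\phi\ge\tfrac14(3/4)^J\ge cm^C,\qquad t\le Cs\log N .
\]
Let $q$ be a large integer, independent of $N$. Run the system until the earliest $\sigma$ of three times: $t$, the $N^2$-th killing, and the first time when $D\le N^{-q}s$. By \eqref{eq:D}, $D_0>N^{-q}s$. So in all cases
\begin{equation}\label{eq:drop}
\sigma<\zeta\qquad\text{and}\qquad D_\sigma\ge N^{-q}s .
\end{equation}
The step \emph{succeeds} if the last two times exceed $t$ and $\eta^N_tQ_{2s}\one>1/2$. Consider
\[
Y=\rho_\sigma\eta^N_\sigma Q_{t-\sigma}\phi=\E\big[\rho_t\eta^N_t(\phi)\mid\mathcal F_\sigma\big].
\]
It has mean $y$, and $Y\le\rho_\sigma\eta^N_\sigma Q_{2s}\one\le1$. On failure, $Y\le\max(e^{-N},CN^{-q\alpha})\le y/2$. The step therefore succeeds with probability at least $y/2\ge N^{-q}$. If $m=1/2$, then $y\ge c$. Jensen's inequality and Proposition~\ref{prop:step} give $\E e^{-\theta NY}\le e^{-\theta Ny+C\theta^2N}$ for small $\theta>0$, so in this case the step fails with probability at most $e^{-cN}$.

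\emph{Attempts.} Suppose that $D=s<1/N$. Then $\eta Q_s\one\ge c/N$. An \emph{attempt} is a sequence of steps at scales $s,2s,4s,\dots$, the first with $m=c/N$ and the others with $m=1/2$. It stops when a step fails or ends with $D\ge1/N$. In the latter case the attempt is \emph{final}; otherwise we start a new one. By \eqref{eq:D}, a success at scale $s'$ ends with $D\ge cs'$. So all the scales used are at most $C/N$, and an attempt has finitely many steps and lasts at most $1$.

Number the attempts $0\le k<\nu$, with $\nu\le\infty$, and let $s_k$ be the value of $D$ at the start of attempt $k$. Suppose that attempt $k$ is not final and has $j$ successes. By \eqref{eq:drop}, $s_{k+1}\ge N^{-q}2^js_k$, and the attempt lasts at most $C2^js_k\log N\le N^{q+1}s_{k+1}$. Given the past, with probability at least $p=N^{-q}/2$, an attempt is final or has at least $N^{q+1}$ successes.

For large $N$ we have $pN^{q+1}\log2>q\log N$. By the law of large numbers for bounded martingale differences, $\log s_k\to\infty$ almost surely on $\{\nu=\infty\}$. Since $s_k<1$, it follows that $\nu<\infty$ almost surely.

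To bound the total duration, set $\psi_k=s_k$ for $k<\nu$ and $\psi_k=2/p$ for $k\ge\nu$. On $\{k<\nu\}$, the conditional mean of $\psi_{k+1}$ is at least $p\min(2/p,N^{-q}2^{N^{q+1}}s_k)\ge2s_k$. Summing the increments gives $\E\sum_{k<\nu}s_k\le2/p$. Thus $D$ reaches $[1/N,1]$ before $\zeta$, after a mean time of at most $1+4N^{2q+1}$.

\emph{Conclusion.} If $D\ge1/N$, both $\eta(h)$ and $\eta Q_1\one$ are at least $cN^{-1-\beta}$. For $t=C\log N$, \eqref{eq:h} and \eqref{eq:unbiased} give
\[
\tfrac14\eta(h)\le\eta(h)-\tfrac12\eta R_t\one=\E\gamma_t(h-\tfrac12)\le Ce^{\lambda t}\,\PP\big(\eta^N_t(h)\ge\tfrac12\big).
\]
Together with Markov's inequality for the duration of the attempts, this provides $\sigma$.

From such a configuration we also have $\PP(\zeta>1)\ge\E\rho_1=\eta Q_1\one$. Hence $p'=\inf_{\x\in E^N}\PP_\x(\zeta>1)>0$. Let $\tau_k$ be the killing times and $j\ge0$ an integer. On $\{j<\zeta\le j+1\}$, we have $\PP(\zeta>j+1\mid\mathcal F_{\tau_k})\ge p'$ for large $k$. By L\'evy's zero-one law this event is null, so $\zeta=\infty$.
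\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may take $N$ large and $N^{-1/2}\le u\le1$. Under Lyap, use the stopping time from the proof of Theorem~\ref{thm:weight}; we treat its dependence on the initial condition below. Under Bd, apply Lemma~\ref{lem:boundary} $N^{m_0+1}$ times in succession. For $t\ge N+N^{2m_0+1}$ and any initial configuration, outside an event of probability $e^{-N}$, this gives a stopping time $\sigma\in[t-N-N^{2m_0+1},t-N]$ with $\eta^N_\sigma(h)\ge1/2$. Theorem~\ref{thm:gap}, applied from time $\sigma$, and \eqref{eq:flow} give
\begin{equation}\label{eq:stat}
\PP\big(|\eta^N_t(f)-\eta_\infty(f)|\ge u\big)\le Ce^{-cNu^2}.
\end{equation}

Under Lyap the same argument proves \eqref{eq:stat} as soon as $t\ge2N$ and $\E\eta^N_{t-2N}(U)\le C$. This holds for all large $t$, which proves the statement on the upper limit. For the bound at all times, we must remove the dependence on $\eta^N_0(U)$. If $\eta^N_0(U)\le C$ there is nothing to do. In general, \eqref{eq:stat} holds for $t\ge2N+a^{-1}\log\eta_0^N(U)$, while Theorem~\ref{thm:gap} covers $t\le e^{cN/2}$. These two ranges cover all times under the convention on initial configurations stated in Remark~\ref{rem:init}.

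In both cases, when $\eta^N_0(h)\ge\delta$, \eqref{eq:flow} turns \eqref{eq:stat} into the bound on $\Delta_t(f)$, and Theorem~\ref{thm:gap} covers the earlier times. The argument of Section~\ref{sec:bias} then gives \eqref{eq:laplace} for all $t$.
\end{proof}

\begin{rem}[Initial configurations under Lyap]\label{rem:init}
Whenever Lyap is used for a bound valid at all times, in Theorem~\ref{thm:all} as in Theorem~\ref{thm:weight}, the initial configuration is required to satisfy $\eta^N_0(U)\le1/\delta$. In Theorem~\ref{thm:all}, the proof shows that the much weaker condition $\log\eta^N_0(U)\le e^{c'N}$, for a small constant $c'>0$, is enough. No such condition is needed for the upper limit as $t\to\infty$, nor under Bd.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:conv}}

We favour the descendants of those particles whose initial position is still felt at time $T$. Spreading this bias over the whole time interval makes its cost of order $N/T$.

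Since $\eta_\infty R_t=\eta_\infty$, the semi-group acts on the centered functions of $L^\infty(\eta_\infty)$. If its norm there were less than $1$ at some time, it would decay exponentially. So for each integer $T$ there is $f$ with $\|f\|_\infty\le1$ and $\eta_\infty(f)=0$, such that $A=\{R_Tf\ge1/2\}$ has measure $a=\eta_\infty(A)>0$. Let $\nu$ be the restriction of $\eta_\infty$ to $A$. Give the mark $\ell=1$ to the particles that start in $A$, and $\ell=0$ to the others. A reborn particle takes the mark of its parent. This is again a system (FV), on $E\times\{0,1\}$. We fix $T$ large and let $N\to\infty$.

\emph{Change of measure.} Set $C_3=2e^\lambda C_+$, $k_*=\lceil\lambda TN/2\rceil$ and, for $k\le k_*$,
\[
z_k=\Big(\sqrt a+\frac{2k}{k_*}\Big)^2\le9,\qquad
\epsilon_k=\frac{z_k}{z_{k-1}}-1\le\frac5{k_*\sqrt{z_{k-1}}}.
\]
At the $k$-th killing, let $n_\ell$ be the number of survivors with mark $\ell$. We define a law $\widetilde\PP$ as follows. As long as $k\le k_*$ and
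\begin{equation}\label{eq:constraint}
n_1\le C_3Nz_{k-1},
\end{equation}
each survivor with mark $\ell$ is chosen as the parent with probability $p_\ell$, where
\[
p_0=\frac{1-n_1\epsilon_k}{N-1+n_1\epsilon_k},\qquad 1+p_1=(1+\epsilon_k)(1+p_0).
\]
These are probabilities, since $n_0p_0+n_1p_1=1$ and $n_1\epsilon_k\le30C_3/(\lambda T)\le1$. From the first failure of one of the two conditions onwards, we take $p_0=p_1=1/(N-1)$.

Under $\PP$, the likelihood ratio of one biased choice has conditional second moment $1+n_0n_1(p_1-p_0)^2\le1+100C_3N^2/k_*^2$. There are at most $k_*$ such choices. By the Cauchy--Schwarz inequality, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:cost}
\PP(\mathcal E)\ge\widetilde\PP(\mathcal E)^2e^{-CN/T}.
\end{equation}

\emph{Behaviour under $\widetilde\PP$.} Let $\omega^\ell_t$ be the product of the factors $(1+p_\ell)^{-1}$ over the killings in $[0,t]$. Let $\mu_t$ be the empirical measure in which the particles with mark $\ell$ have weight $\omega^\ell_t$. We have $\omega^1\le\omega^0$, and $\omega^0/\omega^1=z_k/a$ after $k$ biased choices. Lemma~\ref{lem:FV} below implies that $\mu_t(\phi)-\mu_0Q_t\phi=o(1)$ for fixed $t$ and bounded $\phi$, where $o(1)$ tends to zero in $\widetilde\PP$-probability. With the law of large numbers at time $0$, we get for $j=0,\dots,T$
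\[
\mu_j(\one)=e^{-\lambda j}+o(1),\qquad
\mu_j(\ell)=\nu Q_j\one+o(1)\le aC_+e^{-\lambda j}+o(1).
\]
In particular $\widetilde\PP(\zeta>T)\to1$.

At a killing, the death can only decrease $\mu_t(\ell)$. The rebirth and the update of the weights add a centered increment of size at most $1/N$. By Doob's inequality, the partial sums of the first $k_*$ such increments are uniformly $o(1)$. Suppose that the $k$-th killing, $k\le k_*$, occurs in $(j,j+1]$ with $j<T$, and that \eqref{eq:constraint} held at the earlier ones. Just before it, $\omega^0\ge\omega^0_{j+1}\ge\mu_{j+1}(\one)$. Hence, uniformly in $k$,
\[
\frac{n_1}N\le\frac{z_{k-1}}a\cdot\frac{\mu_j(\ell)+o(1)}{\mu_{j+1}(\one)}\le\big(e^\lambda C_++o(1)\big)z_{k-1}.
\]
So, with probability tending to one, \eqref{eq:constraint} does not fail in $[0,T]$.

Set $r=\omega^0_T/\omega^1_T\le9/a$. For bounded $\phi$ on $E$,
\begin{equation}\label{eq:final}
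\omega^0_T\,\eta^N_T(\phi)=\mu_T(\phi)+(r-1)\mu_T(\ell\phi)=e^{-\lambda T}\big(\eta_\infty(\phi)+(r-1)\nu R_T\phi\big)+o(1).
\end{equation}
Taking $\phi=\one$ gives $\omega^0_T\le10C_+e^{-\lambda T}+o(1)$. On the other hand, $p_0\le1/(N-1)$ gives $\omega^0_T\ge e^{-k(T)/(N-1)}$. Since $T$ is large, $k(T)\ge k_*$ with probability tending to one. Then $z:=(r-1)a=z_{k_*}-a\ge4$, and \eqref{eq:final} yields
\[
\eta^N_T(f)\ge\frac{z/2}{1+C_+z}+o(1)\ge\frac2{5C_+}+o(1).
\]
The theorem follows from \eqref{eq:cost}.\qed

\section{Proof of Propositions~\ref{prop:step} and~\ref{prop:window}}\label{sec:props}

\subsection{A product supermartingale}

We consider a slightly more general system than (FV). Each particle carries a weight, initially $1$. At a killing, survivor $j$ is chosen as the parent with a probability $p_j$ that may depend on the past. The weight of every survivor $j$ is then divided by $1+p_j$, and the reborn particle takes the position and the new weight of its parent. We assume that the choice is uniform after a deterministic number of killings. Set $\mu_t=\frac1N\sum_i\omega^i_t\delta_{X^i_t}$ for $t<\zeta$, where $\omega^i_t$ is the weight of particle $i$, and $\mu_t=0$ for $t\ge\zeta$. For (FV) itself, $\mu_t=\rho_t\eta^N_t$.

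\begin{lem}\label{lem:FV}
For all $T\ge0$, $\x\in E^N$ and all bounded $\phi$ with $\sup\phi<1$,
\[
\E_\x\exp\big(N\mu_T(\phi)\big)\le\prod_{i=1}^N\Big(1+Q_T\Big(\frac\phi{1-\phi}\Big)(x_i)\Big).
\]
\end{lem}

The right-hand side is the Laplace transform obtained from $N$ independent copies of $X$, without rebirth, carrying independent standard exponential weights.

\begin{proof}
For $\omega\in[0,1]$ define
\[
F(s,x,\omega)=\E_x\Big[\frac1{1-\omega\phi(X_s)}\Big],\qquad
Z_t=\prod_{i=1}^NF(T-t,X^i_t,\omega^i_t).
\]
Note that $F(s,\partial,\omega)=1$. Let $\tau_0=0$, and let $\tau_k$ be the killing times. We claim that $(Z_{\tau_k\wedge T})_k$ is a supermartingale. Between killings, the weights are constant and the particles are independent. By the strong Markov property, the conditional mean of the product is therefore preserved up to and including the next death, the dead particle contributing a factor $1$. It remains to consider the rebirth.

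Let $F_j$ and $F_j'$ be the factors of survivor $j$ computed with its old weight $\omega$ and its new weight $\omega'=\omega/(1+p_j)$. With $\xi=(1-\omega'\phi)^{-1}>0$ we have
\[
\frac1{1-\omega\phi}=\frac\xi{1-p_j(\xi-1)}\ge\xi e^{p_j(\xi-1)}.
\]
The right-hand side is convex in $\xi>0$, so $F_j\ge F'_je^{p_j(F'_j-1)}$ by Jensen's inequality. As $\sum_jp_j=1$ and $e^{z-1}\ge z$,
\[
\prod_jF_j\ge\Big(\prod_jF'_j\Big)\exp\Big(\sum_jp_jF'_j-1\Big)\ge\Big(\prod_jF'_j\Big)\sum_jp_jF'_j .
\]
The last expression is the conditional mean of $Z$ after the rebirth. This proves the claim.

The supermartingale is bounded. On $\{\zeta>T\}$ its limit is $\prod_i(1-\omega^i_T\phi(X^i_T))^{-1}\ge e^{N\mu_T(\phi)}$. On $\{\zeta\le T\}$ the weights tend to zero, and the limit is $1=e^{N\mu_T(\phi)}$. Hence $\E e^{N\mu_T(\phi)}\le Z_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

After multiplying $\phi$ by $e^{\lambda t}$, it is enough to show that, for $t\le T$ and small $\|\phi\|_\infty$,
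\[
\E\exp\big(N\rho_t\eta^N_t(\phi)\big)\le\exp\big(N\eta Q_t(\phi+C\phi^2)\big).
\]
For (FV) this follows from Lemma~\ref{lem:FV}, since $\phi/(1-\phi)\le\phi+2\phi^2$ when $|\phi|\le1/2$.

For (MF), let $a=18(\|V\|_\infty+K_*)$ and $\|\phi\|_\infty\le e^{-aT}/4$. For $s\le t$ set
\[
q_s=\rho_se^{a(t-s)}Q_{t-s}(\phi^2),\qquad
\psi_s=\rho_sQ_{t-s}\phi+q_s,\qquad
Z_s=\prod_{i=1}^N\big(1+\psi_s(X^i_s)\big).
\]
Then $|\psi_s|\le1/2$, and $\psi_s^2\le3q_s$ by the Cauchy--Schwarz inequality.

Along the unkilled process, $e^{-\int_0^sV(X_r)\dd r}Q_{t-s}g(X_s)$ is a right-continuous martingale for every bounded $g$. So is a product of such terms over independent particles. Between selection jumps, expand $Z$ as a finite sum of such products multiplied by absolutely continuous adapted factors. Integrating by parts and compensating the selection jumps, we find that $Z_s-\int_0^sZ_rd_r\,\dd r$ is a martingale, where
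\[
d_s=\sum_{i=1}^N\frac{B_s-aq_s}{1+\psi_s}(X^i_s),\qquad
B_s=\big(V-\eta^N_s(V)\big)\psi_s+S_{\eta^N_s}\psi_s .
\]
Drop the index $s$ and write $m=\eta^N_s$. By \eqref{eq:consistent}, $m(B)=0$ and $mK_m(\psi^2)\le(\|V\|_\infty+K_*)\,m(\psi^2)$. Therefore
\[
m\Big(\frac B{1+\psi}\Big)=-m\Big(\frac{B\psi}{1+\psi}\Big)\le2m(|B\psi|)\le4(\|V\|_\infty+K_*)\,m(\psi^2)\le\frac{2a}3m(q)\le m\Big(\frac{aq}{1+\psi}\Big).
\]
So $d_s\le0$, and $\E Z_t\le Z_0\le\exp(N\eta Q_t(\phi+e^{aT}\phi^2))$. Finally $Z_t\ge e^{N\rho_t\eta^N_t(\phi)}$, because $\rho_t\le1$ and $e^z\le1+z+z^2$ for $|z|\le1$.\qed

\subsection{Proof of Proposition~\ref{prop:window}}

We may assume that $\eta$ is carried by $A$, since $\Omega$ is empty otherwise. Write $P=R_{T/n}$, $w_k=\gamma_{t_k}(\one)$, $C_1=3HC_0$ and $\theta_0=1/(eC_1nM)$. For $|\theta|\le\theta_0$, define backwards
\[
\phi_n=\theta\one_Ag,\qquad \phi_k=\one_AP\big(\phi_{k+1}+C_1\phi_{k+1}^2\big).
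\]
By backward induction,
\begin{equation}\label{eq:sup}
|\phi_k|\le|\theta|(1+1/n)^{n-k}\,\one_AR_{T-t_k}|g|\le\frac1{C_1n}.
\end{equation}
Let $\Omega_k$ be the event that $\gamma_{t_j}(A^c)=0$ for $j\le k$ and $w_j\le3H$ for $j<k$. On $\Omega_k\cap\{w_k\le3H\}$, apply the Markov property at time $t_k$, and Proposition~\ref{prop:step} to $w_k\phi_{k+1}$. This gives $\E[e^{N\gamma_{t_{k+1}}(\phi_{k+1})}\mid\mathcal F_{t_k}]\le e^{N\gamma_{t_k}(\phi_k)}$ on that event, which contains $\Omega_{k+1}$. Hence
\begin{equation}\label{eq:iterate}
\E\big[e^{N\theta\gamma_T(g)}\one_{\Omega_n}\big]\le e^{N\eta(\phi_0)}.
\end{equation}

\emph{The total mass.} For $m<n$, run the same recursion from $\theta_0\one_A$ at time $t_m$. As in \eqref{eq:sup}, the resulting function at time $0$ is at most $e\theta_0R_{t_m}\one$. So $\E[e^{N\theta_0w_m}\one_{\Omega_m}]\le e^{eNH\theta_0}$. Markov's inequality, and a union bound over the first $m$ with $w_m>3H$, give
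\[
\PP(\Omega\setminus\Omega_n)\le ne^{-(3-e)NH\theta_0}\le n\exp\Big(-\frac{cN}{nM}\Big).
\]

\emph{The variance term.} Let $r_k=|\phi_k-\theta g_k|$. On $A$ we have $r_k\le2/(C_1n)$ by \eqref{eq:sup}, so
\[
C_1\phi_k^2\le2C_1\theta^2\one_Ag_k^2+\frac4nr_k .
\]
Since $g_k=Pg_{k+1}$, the recursion gives $r_n=|\theta|\one_{A^c}|g_n|$ and
\[
r_k\le|\theta|\one_{A^c}|g_k|+\Big(1+\frac4n\Big)Pr_{k+1}+2C_1\theta^2P(\one_Ag_{k+1}^2).
\]
Integrate against $\eta R_{t_k}$ and iterate. We obtain $\eta(r_0)\le e^4(|\theta|\varepsilon+2C_1\theta^2v)$. By \eqref{eq:iterate}, for $0<\theta\le\theta_0$, $u>2e^4\varepsilon$ and either sign,
\[
\PP\big(\pm(\gamma_T(g)-\eta R_Tg)\ge u,\ \Omega_n\big)\le\exp\big(-N\theta u/2+2e^4C_1N\theta^2v\big).
\]
The choice $\theta=\min(\theta_0,u/(8e^4C_1v))$ bounds the right-hand side by $e^{-N\theta u/4}$, which proves the proposition.\qed

\end{document}
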